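\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that the vortex metric on a two-sphere is Fubini-Study in the Bradlow limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Garc\'ia Lara and Speight that, for vortices on a two-sphere of arbitrary shape, the normalized $L^2$ metric on the moduli space tends uniformly to the Fubini-Study metric in the Bradlow limit. The argument needs only Hodge theory, integration by parts and the Poincar\'e inequality. It compares the two metrics at every distance from the Bradlow bound, with an explicit constant which, on the round sphere, grows at most logarithmically with the vortex number.
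\end{abstract}

\section{Introduction}

Critically coupled abelian Higgs vortices can sit in equilibrium at any $n$ points of a surface $\Sigma$, so the static solutions form a moduli space $M_n$ of complex dimension $n$. The kinetic energy of the fields gives $M_n$ a Riemannian metric $g$, the $L^2$ metric, whose geodesics model slow vortex motion and whose Laplacian models the quantum dynamics \cite{mansut}. This metric is rarely known in closed form.

On a compact surface, vortices exist only if the area satisfies a lower bound due to Bradlow \cite{bra}. If $\Sigma$ is a sphere then $M_n\cong\C P^n$, and $g$ collapses as the excess $\eps$ over this bound tends to $0$. Baptista and Manton \cite{bapman} conjectured that, for the round sphere, the rescaled metric $g/\eps$ approaches the Fubini-Study metric. Their argument replaced vortices by {\em pseudo-vortices}, in which the connexion has constant curvature. Related calculations by expansion in $\eps$ were made on the torus by Gonz\'alez-Arroyo and Ramos \cite{gonram}, and in arbitrary genus by Rink \cite{rin}. The conjecture was proved, for every metric on $S^2$ and with error $O(\eps)$, by Garc\'ia Lara and Speight \cite{garspe}. Theirs is the only complete proof known to us.\footnote{We recall that an extension to $C^1$ convergence has been announced by Chaudhuri, Harland and Speight. We have not seen a written account and make no use of it.}

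The proof in \cite{garspe} has two stages. First, the function $u$ which measures the difference between a vortex and its pseudo-vortex is shown to be $O(\eps)$. This uses the energy bound, the $H^2$ elliptic estimate, Sobolev embedding and a bootstrap. Second, the derivative of $u$ along a curve of vortices, and the gauge transformation which makes that curve horizontal, are shown to be $O(\eps)$ in $H^1$. They solve linear equations which degenerate as $\eps\to0$, so this requires a carefully tuned Lax-Milgram estimate and a cancellation in the source terms.

The aim of this paper is to prove the same theorem, with the same rate, by replacing the first stage with one integration by parts and dispensing with the second. We write the $L^2$ length of a tangent vector as an infimum over infinitesimal {\em complex} gauge transformations. The derivative of $u$ and the horizontal correction are both transformations of this kind, so they drop out and need not be estimated. The zero transformation then gives the upper bound on the metric, and the Poincar\'e inequality gives the lower bound.

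Both ingredients have classical sources. Comparing $u$ with a solution of Poisson's equation shifted by a constant is the method of upper and lower solutions used by Kazdan and Warner \cite{kazwar}; see also \cite[appendix A]{cgms}. The infimum expresses the standard fact that the metric of a K\"ahler quotient is measured orthogonally to the complexified orbits \cite{hklr}, which for vortices underlies \cite{sam,gar}. Our contribution is the observation that these two ideas suffice, together with the explicit bounds that they yield.

Section \ref{sec2} states the theorem. Section \ref{sec3} bounds $u$, and section \ref{sec4} completes the proof. Section \ref{sec5}, which the theorem does not need, bounds the constant on the round sphere and applies this to the spectrum, answering a question raised at the end of \cite{garspe}.

\section{Statement of the theorem}\label{sec2}

We use the conventions of \cite{garspe}. Let $\Sigma$ be an oriented two-sphere with any Riemannian metric $g_\Sigma$, of area $|\Sigma|$, and let $(L,h)$ be a hermitian line bundle over it of degree $n\geq1$. (For $n=0$ the moduli space is a point.) We regard $h$ as a real inner product on the fibres, write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the real $L^2$ inner product and norm, and use the non-negative Laplacian $\Delta=-{*}\dd{*}\dd$. A unitary connexion has the local form $\dd_A=\dd-iA$, with curvature $F_A=\dd A$. A {\em vortex} is a smooth section $\phi$ and unitary connexion $A$ satisfying
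\begin{align}
\db_A\phi&=0,\label{v1}\\
*F_A&=\tfrac12(\tau-|\phi|^2).\label{v2}
\end{align}
The constant $\tau$ is assumed to satisfy
\begin{equation}
\eps:=\tau|\Sigma|-4\pi n>0,
\end{equation}
and the Bradlow limit is $\eps\searrow0$ with $g_\Sigma$ fixed. Integrating \eqref{v2} gives $\|\phi\|^2=\eps$.

The moduli space $M_n$ is the set of vortices modulo the gauge transformations $(\phi,A)\mapsto(e^{i\chi}\phi,A+\dd\chi)$, $\chi\in C^\infty(\Sigma,\R)$. If $X\in TM_n$ is generated by a smooth curve of vortices with initial velocity $(\dot\phi,\dot A)$, the $L^2$ metric and its normalization are defined by
\begin{equation}\label{gdef}
g(X,X):=\|P(\dot\phi,\dot A)\|^2,\qquad g_\eps:=g/\eps,
\end{equation}
where $P$ is the $L^2$ projection orthogonal to all the vectors $(i\chi\phi,\dd\chi)$.

Fix a unitary connexion $\wh A$ with $*F_{\wh A}=2\pi n/|\Sigma|$. Let $H^0(L)\cong\C^{n+1}$ be the kernel of $\db_{\wh A}$, and $S$ its $L^2$ unit sphere. By Bradlow's theorem \cite{bra}, each effective divisor of degree $n$ is the zero divisor of exactly one vortex up to gauge. As in \cite{garspe}, we identify $M_n$ with $\PP(H^0(L))=S/U(1)$, for every $\eps$, by matching zero divisors. The {\em Fubini-Study metric} $g_0$ on $M_n$ is the one which makes $S\to S/U(1)$ a Riemannian submersion.

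\begin{thm}\label{main}
There is a constant $C>0$, depending only on $(L,h)$ and $g_\Sigma$, such that, for all $\eps>0$,
$$
e^{-C\eps}g_0\leq g_\eps\leq e^{C\eps}g_0 .
$$
In particular, $g_\eps$ converges in $C^0$ to $g_0$ as $\eps\searrow0$, with error $O(\eps)$.
\end{thm}

The last sentence is Theorem 1 of \cite{garspe}, together with the rate obtained in its proof. We will use three textbook consequences of Hodge theory on $\Sigma$ \cite[ch.\ 6]{war}.
\begin{enumerate}
\item[(a)] Each smooth function of mean zero is $\Delta v$ for a unique smooth $v$ of mean zero.
\item[(b)] Since $H^1(\Sigma,\R)=0$, each smooth real one-form is $\dd\chi-*\dd s$ for unique smooth real functions $\chi,s$ of mean zero. If the form depends smoothly on a parameter, so do $\chi$ and $s$. The two summands are $L^2$ orthogonal.
\item[(c)] If $w\in C^\infty(\Sigma,\C)$ has mean $c$, then $\mu\|w-c\|^2\leq\|\dd w\|^2$, where $\mu$ is the least positive eigenvalue of $\Delta$ (the Poincar\'e inequality).
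\end{enumerate}

\section{Comparison of vortices with pseudo-vortices}\label{sec3}

The pseudo-vortices of \cite{bapman} are the pairs $(\sqrt\eps\,\psi,\wh A)$ with $\psi\in S$. For each $\psi\in S$, let $v_\psi$ be the solution of mean zero, provided by (a), of
\begin{equation}\label{poisson}
\Delta v_\psi=|\psi|^2-\frac{1}{|\Sigma|}.
\end{equation}
Writing $\osc v=\max v-\min v$, we define
\begin{equation}\label{consts}
K:=\max_{\psi\in S}\,\osc v_\psi,\qquad
\alpha:=\max_{\psi\in S}\,\max_\Sigma|\psi|.
\end{equation}
These maxima exist because $S\times\Sigma$ is compact and both $|\psi(x)|$ and $v_\psi(x)$ are continuous on it. Indeed, the right side of \eqref{poisson} is $|\psi|^2-\|\psi\|^2/|\Sigma|$, so $v_\psi$ is a quadratic form in the coordinates of $\psi$ whose coefficients are fixed smooth functions. Neither constant depends on $\eps$.

\begin{prop}\label{vortexprop}
Every vortex is gauge equivalent to one of the form
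\begin{equation}\label{form}
\phi=\sqrt\eps\,e^{u/2}\psi,\qquad A=\wh A-\tfrac12*\dd u,
\end{equation}
with $\psi\in S$ and $u\in C^\infty(\Sigma,\R)$. Along a smooth curve of vortices, $\psi$, $u$ and the gauge transformation may be chosen smoothly. Every vortex of the form \eqref{form} satisfies
\begin{equation}\label{ubound}
|u|\leq K\eps .
\end{equation}
\end{prop}

The proof uses the standard action of a complex function $w=s+i\chi$ on the fields,
\begin{equation}\label{action}
(\phi,A)\mapsto(e^w\phi,\,A+\dd\chi-*\dd s).
\end{equation}
This preserves \eqref{v1}, because the $(0,1)$ part of $\dd\chi-*\dd s$ is $-i\db w$. It also preserves the divisor of $\phi$, and it adds $\Delta s$ to $*F_A$.

\begin{proof}[Proof of Proposition \ref{vortexprop}]
By (b), $A-\wh A=\dd\chi-*\dd s$ for some $w=s+i\chi$. Acting by $-w$ shows that $\psi:=\eps^{-1/2}e^{-w}\phi$ is a nonzero element of $H^0(L)$. Add a constant to $s$ so that $\|\psi\|=1$, put $u=2s$, and gauge away $\chi$. This gives \eqref{form}, and each step is smooth in parameters.

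For a vortex of this form, \eqref{v2} reads $\Delta u=\eps/|\Sigma|-\eps|\psi|^2e^u$. Hence $q:=u+\eps v_\psi$ satisfies
\begin{equation}
\Delta q=\eps|\psi|^2(1-e^u).
\end{equation}
Let $I$ be the range of $\eps v_\psi$, a closed interval of length at most $K\eps$. We claim that $q$ also takes its values in $I$, which gives \eqref{ubound} since $u=q-\eps v_\psi$.

Choose a smooth non-decreasing function $\beta:\R\to\R$ whose zero set is exactly $I$. Integrating by parts,
\begin{equation}
0\leq\int_\Sigma\beta'(q)|\dd q|^2=\int_\Sigma\beta(q)\Delta q
=\eps\int_\Sigma|\psi|^2\beta(q)(1-e^u).
\end{equation}
Where $q$ lies above $I$, both $\beta(q)$ and $u$ are positive, and where $q$ lies below $I$, both are negative. So $\beta(q)(1-e^u)$ is negative on the open set $\{q\notin I\}$ and zero elsewhere. It follows that $\psi$ vanishes on this open set. As $\psi$ has finitely many zeros, the set is empty.
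\end{proof}

\section{Comparison of the metrics}\label{sec4}

Let $X$ be any tangent vector to $M_n$. By Proposition \ref{vortexprop}, it is generated by a curve of vortices of the form \eqref{form}, with data $\psi(t),u(t)$. From now on all quantities are evaluated at $t=0$, and we write $\xi:=\dot\psi\in H^0(L)$. Since $\psi(t)$ stays in $S$, we have $\ip{\xi,\psi}=0$. After multiplying $\psi(t)$ by $e^{i\theta t}$, for a suitable constant $\theta\in\R$, we also have $\ip{\xi,i\psi}=0$. Thus
\begin{equation}\label{horiz}
\xi\perp\C\psi,\qquad g_0(X,X)=\|\xi\|^2.
\end{equation}
The $L^2$ length of $X$ is given by a formula in which $\dot u$ does not appear.

\begin{lemma}\label{inflem}
With this notation,
$$
g_\eps(X,X)=\inf_{w\in C^\infty(\Sigma,\C)}Q(w),\qquad
Q(w):=\|e^{u/2}(\xi+w\psi)\|^2+\frac1\eps\|\dd w\|^2 .
$$
\end{lemma}

\begin{proof}
For $w=s+i\chi$, let $T(w):=(w\phi,\dd\chi-*\dd s)$ be the infinitesimal form of \eqref{action}, and let $V$ be the $L^2$ closure of the image of $T$. The velocity of the curve is
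\begin{equation}
Z:=(\dot\phi,\dot A)=Z_0+T(\dot u/2),\qquad Z_0:=(\sqrt\eps\,e^{u/2}\xi,\,0).
\end{equation}
By definition of $P$, the vector $Z-PZ$ is a limit of vectors $T(i\chi)$ with $\chi$ real. Hence $Z_0-PZ\in V$.

Next we check that $PZ\perp V$. It is orthogonal to each $T(i\chi)$ by definition. For real $s$, Stokes's theorem and the $t$ derivative of \eqref{v2} give
\begin{equation}
\ip{Z,T(s)}=\int_\Sigma s\,h(\dot\phi,\phi)-\ip{\dot A,*\dd s}
=\int_\Sigma s\left(h(\dot\phi,\phi)+*\dd\dot A\right)=0.
\end{equation}
Also $\ip{T(i\chi),T(s)}=0$, because $h(i\phi,\phi)=0$ and $\dd\chi\perp*\dd s$. Hence $PZ\perp T(s)$ too.

It follows that $\|PZ\|$ is the distance from $Z_0$ to $V$, so
\begin{equation}
g(X,X)=\inf_w\|Z_0+T(w)\|^2
=\inf_w\left\{\eps\|e^{u/2}(\xi+w\psi)\|^2+\|\dd\chi-*\dd s\|^2\right\}.
\end{equation}
The last term equals $\|\dd w\|^2$ by (b). Now divide by $\eps$.
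\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $w=0$ in Lemma \ref{inflem} and using \eqref{ubound},
\begin{equation}\label{upper}
g_\eps(X,X)\leq\|e^{u/2}\xi\|^2\leq e^{K\eps}\|\xi\|^2 .
\end{equation}
For the lower bound, put $K':=\alpha^2/\mu$ and let $w$ be arbitrary, with mean $c$. By \eqref{horiz}, the triangle inequality and (c),
\begin{equation}\label{triangle}
\|\xi\|\leq\|\xi+c\psi\|\leq\|\xi+w\psi\|+\alpha\|w-c\|
\leq\|\xi+w\psi\|+\sqrt{K'}\,\|\dd w\| .
\end{equation}
Now $\|\xi+w\psi\|\leq e^{K\eps/2}\|e^{u/2}(\xi+w\psi)\|$ by \eqref{ubound}, so the Cauchy-Schwarz inequality in $\R^2$ gives
\begin{equation}\label{lower}
\|\xi\|^2\leq(e^{K\eps}+K'\eps)\,Q(w)\leq e^{(K+K')\eps}Q(w).
\end{equation}
Taking the infimum over $w$, we conclude that
\begin{equation}\label{both}
e^{-(K+K')\eps}g_0\leq g_\eps\leq e^{K\eps}g_0 .
\end{equation}
This is the claimed inequality, with $C=K+K'$. It shows that, at every point of $M_n$, each eigenvalue of $g_\eps-g_0$ relative to $g_0$ has modulus at most $e^{C\eps}-1=O(\eps)$, which is the claimed $C^0$ convergence.
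\end{proof}

\section{Explicit bounds on the spectrum}\label{sec5}

Garc\'ia Lara and Speight deduce from their theorem, using \cite{banura}, that the Laplace spectrum of $g_\eps$ converges to that of $g_0$. They ask for an explicit bound on their constant when $\Sigma$ is round, and particularly for its dependence on $n$. This matters for the statistical mechanics of vortices, where the Fubini-Study spectrum is used at large $n$ \cite{manwan}. To answer the question, we first eliminate $K'$ from \eqref{both} and then estimate $K$.

\begin{prop}\label{explicit}
For every metric $g_\Sigma$ and all $\eps>0$,
$$
e^{-2K\eps}g_0\leq g_\eps\leq e^{K\eps}g_0 .
$$
If $\Sigma$ is round, of any radius, then
$$
K\leq\frac1{4\pi}\sum_{j=1}^n\frac1j\leq\frac{1+\log n}{4\pi}.
$$
\end{prop}

\begin{proof}
Keep the notation of section \ref{sec4}, and scale $X$ so that $\|\xi\|=1$. Then $\psi_\pm:=(\psi\pm\xi)/\sqrt2$ lie in $S$. The function $p:=\frac12(v_{\psi_+}-v_{\psi_-})$ satisfies $\osc p\leq K$ and $\Delta p=\frac12(|\psi_+|^2-|\psi_-|^2)=h(\xi,\psi)$. Since each of $|\psi_\pm|^2$ has integral $1$,
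\begin{equation}
\|\dd p\|^2=\frac12\int_\Sigma p\,|\psi_+|^2-\frac12\int_\Sigma p\,|\psi_-|^2\leq\frac K2 .
\end{equation}
Hence $|\ip{\xi,s\psi}|=|\ip{\dd p,\dd s}|\leq\sqrt{K/2}\,\|\dd s\|$ for all real $s$. The same holds with $i\psi$ in place of $\psi$, so $|\ip{\xi,w\psi}|\leq\sqrt K\,\|\dd w\|$ for all complex $w$. Therefore
\begin{equation}
\|\xi\|=\ip{\xi,\xi+w\psi}-\ip{\xi,w\psi}\leq\|\xi+w\psi\|+\sqrt K\,\|\dd w\| .
\end{equation}
Using this instead of \eqref{triangle} gives \eqref{both} with $K$ in place of $K'$.

Now let $\Sigma$ be round and fix $x\in\Sigma$. Take a stereographic coordinate $z$ with $z(x)=0$ and $|z|=1$ on the corresponding equator, and put $\sigma:=|z|^2/(1+|z|^2)$. The area form is a constant multiple of $\dd\sigma\wedge\dd\arg z$, and the Green's function of $\Delta$ with pole at $x$ is $-(4\pi)^{-1}\log\sigma$. So, up to an additive constant independent of $x$,
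\begin{equation}\label{green}
4\pi v_\psi(x)=-\int_\Sigma|\psi|^2\log\sigma .
\end{equation}
Each $\psi\in H^0(L)$ has $|\psi|^2=|\sum_{k=0}^na_kz^k|^2/(1+|z|^2)^n$ for some $a_k\in\C$ \cite[section 3]{bapman}. The average of this over $\arg z$ is $\sum_k|a_k|^2\sigma^k(1-\sigma)^{n-k}$. As $\|\psi\|=1$, the right side of \eqref{green} is therefore a convex combination of the numbers
\begin{equation}
-\frac{\int_0^1\sigma^k(1-\sigma)^{n-k}\log\sigma\,\dd\sigma}{\int_0^1\sigma^k(1-\sigma)^{n-k}\,\dd\sigma}
=\sum_{j=k+1}^{n+1}\frac1j,\qquad k=0,\ldots,n.
\end{equation}
The equality follows by taking the logarithmic derivative in $r$ of
$$
\int_0^1\sigma^r(1-\sigma)^m\,\dd\sigma=\frac{m!}{(r+1)\cdots(r+m+1)}
$$
at $r=k$, $m=n-k$. These numbers lie in an interval of length $\sum_{j=1}^n1/j$ which is independent of $x$ and $\psi$, and the bound on $K$ follows.
\end{proof}

Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ denote the eigenvalues of the Laplacian of a metric on $M_n$, repeated according to multiplicity. The min-max argument of \cite[section 5]{garspe} now gives explicit bounds.

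\begin{cor}
For all $\eps>0$ and $k\geq1$,
$$
e^{-(3n+1)K\eps}\leq\frac{\lambda_k(g_\eps)}{\lambda_k(g_0)}\leq e^{(3n+2)K\eps}.
$$
\end{cor}

\begin{proof}
Since $M_n$ has real dimension $2n$, Proposition \ref{explicit} shows that the volume form of $g_\eps$ lies between $e^{-2nK\eps}$ and $e^{nK\eps}$ times that of $g_0$. For any smooth function $f$, it also shows that $|\dd f|^2_{g_\eps}$ lies between $e^{-K\eps}$ and $e^{2K\eps}$ times $|\dd f|^2_{g_0}$. So passing from $g_0$ to $g_\eps$ multiplies the Rayleigh quotient $\int|\dd f|^2/\int f^2$ by a factor within the stated bounds. The result follows because $\lambda_k$ is the infimum, over all $(k+1)$-dimensional subspaces of $C^\infty(M_n)$, of the largest Rayleigh quotient on the subspace.
\end{proof}

On the round sphere, then, the number of vortices may grow as the Bradlow limit is taken. The relative error in the Fubini-Study approximation to the metric tends to zero whenever $\eps(1+\log n)\to0$. The relative error in the eigenvalues tends to zero, uniformly in $k$, whenever $\eps\,n(1+\log n)\to0$.

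\begin{thebibliography}{99}

\bibitem{banura} S. Bando and H. Urakawa, Generic properties of the eigenvalue of the Laplacian for compact Riemannian manifolds, {\em T\^ohoku Math. J.} {\bf 35} (1983) 155--172.

\bibitem{bapman} J.M. Baptista and N.S. Manton, The dynamics of vortices on $S^2$ near the Bradlow limit, {\em J. Math. Phys.} {\bf 44} (2003) 3495--3508, arXiv:hep-th/0208001.

\bibitem{bra} S.B. Bradlow, Vortices in holomorphic line bundles over closed K\"ahler manifolds, {\em Commun. Math. Phys.} {\bf 135} (1990) 1--17.

\bibitem{cgms} K. Cieliebak, A.R. Gaio, I. Mundet i Riera and D.A. Salamon, The symplectic vortex equations and invariants of Hamiltonian group actions, arXiv:math/0111176.

\bibitem{garspe} R.I. Garc\'ia Lara and J.M. Speight, The geometry of the space of vortices on a two-sphere in the Bradlow limit, arXiv:2210.00966.

\bibitem{gar} O. Garc\'ia-Prada, A direct existence proof for the vortex equations over a compact Riemann surface, {\em Bull. London Math. Soc.} {\bf 26} (1994) 88--96.

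\bibitem{gonram} A. Gonz\'alez-Arroyo and A. Ramos, Dynamics of critical vortices on the torus and on the plane, arXiv:hep-th/0610294.

\bibitem{hklr} N.J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, Hyperk\"ahler metrics and supersymmetry, {\em Commun. Math. Phys.} {\bf 108} (1987) 535--589.

\bibitem{kazwar} J.L. Kazdan and F.W. Warner, Curvature functions for compact 2-manifolds, {\em Ann. of Math.} {\bf 99} (1974) 14--47.

\bibitem{mansut} N.S. Manton and P.M. Sutcliffe, {\em Topological Solitons}, Cambridge University Press, 2004.

\bibitem{manwan} N.S. Manton and S. Wang, Quantum statistical mechanics of dissolving vortices, arXiv:2212.06016.

\bibitem{rin} N.A. Rink, Vortices and the Abel-Jacobi map, arXiv:1304.3386.

\bibitem{sam} T.M. Samols, Vortex scattering, {\em Commun. Math. Phys.} {\bf 145} (1992) 149--179.

\bibitem{war} F.W. Warner, {\em Foundations of Differentiable Manifolds and Lie Groups}, Springer, 1983.

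\end{thebibliography}

\end{document}
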